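\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Hur}{Hur}

\begin{document}

\title[Euler characteristics of the quadrilateral loci]
{Euler characteristics of the quadrilateral loci \\
with application to totally geodesic surfaces \\ and ball quotients}
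\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orbifold Euler characteristics of the six quadrilateral loci of Eskin-McMullen-Mukamel-Wright, among them the gothic locus, and of the three totally geodesic surfaces attached to them. For this purpose we present each locus as an explicit quotient stack.
\par
As applications, we prove that the three surfaces and the three remaining loci are complements of totally geodesic divisors in arithmetic ball quotients, and that the locus in genus four with a single zero is a classifying space for the Artin group of type $H_4$ modulo its center.
\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Eskin, McMullen, Mukamel and Wright discovered six families of quadrilaterals whose unfoldings have an unexpectedly small $\GL_2^+(\bR)$-orbit closure (\cite{MMW}, \cite{EMMW}). In each case the closure is an irreducible subvariety of dimension four of a stratum of Abelian differentials. We call these subvarieties the \emph{quadrilateral loci}. The first of them is the gothic locus. Three of them consist of double covers of the quadratic differentials that sweep out a surface in $\cM_{1,3}$, $\cM_{1,4}$ or $\cM_{2,1}$ which is totally geodesic for the Teichm\"uller metric.
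\par
The topology of such exceptional orbit closures is much less understood than that of strata, see \cite[Section~2]{CY}. The Euler characteristics of all strata of $k$-differentials are now given by a closed formula (\cite{CGMSS}). For a general linear submanifold there is the formula of \cite{CMS}, whose input is the list of all non-horizontal boundary strata together with intersection numbers on their levels. The boundary of the gothic locus has been investigated in \cite{Schwab}, and the Euler characteristics of the Teichm\"uller curves in it were found in \cite{MTT}. To our knowledge, the Euler characteristic has not been computed for any of the six loci or the three surfaces. Here we compute all nine.
\par
We write $\cH$ for the normalization of a projectivized quadrilateral locus. This is a smooth Deligne-Mumford stack of dimension three. The zeros are not labeled, and automorphisms have to preserve only the line $\bC\omega$. We write $\cN$ for the normalization of the totally geodesic surface, again with unlabeled marked points. The loci are indexed by a \emph{type} $(n,b)$, with $n\in\{3,4,5\}$ and $b\in\{0,1\}$.

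\begin{theorem}\label{thm:EC}
The orbifold Euler characteristics of the quadrilateral loci and of the associated totally geodesic surfaces are those in Table~\ref{tab:EC}.
\end{theorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
(n,b) & \text{ratio of angles} & \text{zeros} & \chi(\cH) & \text{surface in} & \chi(\cN)\\
\hline
(3,0) & (1,1,1,9)  & (2^3) & -11/18 & \cM_{1,3} & 2/9 \\
(4,0) & (1,1,2,12) & (2^4) & -21/16 & \cM_{1,4} & 11/24\\
(5,0) & (1,2,2,15) & (2^5) & -43/40 & \cM_{2,1} & 23/60\\
\hline
(3,1) & (1,1,2,8)  & (3,3) & -5/6   & & \\
(4,1) & (1,2,2,11) & (10)  & -77/80 & & \\
(5,1) & (1,1,1,7)  & (6)   & -7/10  & & \\
\hline
\end{array}
\]
\caption{The six quadrilateral loci. The first row is the gothic locus.}
\label{tab:EC}
\end{table}

In \cite{EMMW} the loci are constructed as closures of families of dihedral covers. An Euler characteristic depends on every point of the closure and on its isotropy group, so we need a description that is exact. Let
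\[
d=n+b,\qquad r=6-d,\qquad s=3-r,
\]
so that $r+2s=d$. Let $D_n$ be the Dickson polynomial, defined by $D_n(u+v,uv)=u^n+v^n$. We denote by $\cA$ the affine variety of triples $p=(c,g,h)$ of polynomials in~$z$ with
\[
\deg c=r,\quad \deg g\le s,\quad \deg h\le 1,\quad \deg Q=d,
\qquad\text{where}\quad Q=cg^2-h^n.
\]
Such a triple defines an affine curve with a differential,
\begin{equation}\label{eq:curve}
X_p^\circ:\quad y^2=c(z),\quad D_n(w,h(z))=2y\,g(z),
\qquad\quad \omega_p=\frac{dz}{y\,\partial_wD_n(w,h)}\,.
\end{equation}
Let $U\subset\cA$ be the set where $X_p^\circ$ is smooth. The group $G$ of coordinate changes $(z,y,w)\mapsto(\alpha z+\beta,\gamma y,\delta w)$ acts on~$U$. If $r=0$ we set $c=y=\gamma=1$ throughout.

\begin{theorem}\label{thm:model}
For each of the six types, the family~\eqref{eq:curve} induces an isomorphism of stacks $[U/G]\cong\cH$. In particular the coarse space of $\cH$ is affine.
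\end{theorem}

The last assertion answers, for these loci, the question of Chen \cite{Chen} whether affine invariant manifolds are affine varieties.

\medskip
\paragraph{\textbf{Application: a $K(\pi,1)$}}
A few non-hyperelliptic components of strata are known to be aspherical, because they are discriminant complements of type $E_6$, $E_7$ or $E_8$, see \cite{LM} and \cite[Section~4]{CY}. We obtain an exceptional orbit closure with this property.

\begin{theorem}\label{thm:H4}
The locus $\cH$ of the quadrilaterals $(1,1,1,7)$ is aspherical as an orbifold. Its orbifold fundamental group is the quotient of the Artin group of type $H_4$ by its center.
\end{theorem}

We do not decide whether the other five loci are aspherical.

\medskip
\paragraph{\textbf{Ball quotients}}
The simplest surface with a Teichm\"uller metric, $\cM_{0,5}$, is also the complement of a union of totally geodesic curves in a quotient of the complex two-ball (\cite{DM}, \cite{Thurston}). The three exceptional surfaces have this second geometry too, and so do the three loci that give no surface.

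\begin{theorem}\label{thm:ball}
Let $\mathfrak Y$ be the coarse space of $\cN$ if $b=0$, and of $\cH$ if $b=1$. There are an arithmetic lattice $\Gamma'\subset\PU(1,2+b)$, defined by a hermitian form over $\bQ(e^{2\pi i/n})$, and a locally finite $\Gamma'$-invariant union $\mathfrak H$ of hyperplanes in the ball $\bB^{2+b}$, such that
\[
\mathfrak Y\;\cong\;(\bB^{2+b}\setminus\mathfrak H)/\Gamma' .
\]
The lattice is cocompact for $n=5$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dihedral families of flat surfaces}\label{sec:family}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first determine which of the curves~\eqref{eq:curve} are smooth, in which stratum they lie, and which linear equations their periods satisfy. The use of dihedral symmetry to produce these equations is due to \cite{EMMW}. We write $N$ for the degree of the function~$z$. Thus $N=2n$ if $r>0$, and $N=5$ if $r=0$.

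\subsection{The curves}

\begin{lemma}\label{le:smooth}
The curve $X_p^\circ$ is smooth above $z_0\in\bC$ if and only if
\begin{itemize}
\item[i)] $h(z_0)\ne0$ and $cQ$ has at most a simple zero at $z_0$, or
\item[ii)] $h(z_0)=0$ and $cg$ has at most a simple zero at $z_0$.
\end{itemize}
The complement of $U$ in $\cA$ is a hypersurface, so $U$ is affine.
\end{lemma}

\begin{proof}
Suppose $h(z_0)\neq0$. The critical points of $w\mapsto D_n(w,h)$ are non-degenerate. The critical values are $\pm2h^{n/2}$, and both occur since $n\ge3$. If $Q(z_0)\neq0$, the curve is therefore \'etale over $y^2=c$. If $Q(z_0)=0$, then $c(z_0)\ne0$, and at each critical point above $z_0$ the curve has a local equation $w_1^2=Q(z)$. This gives~i).
\par
Suppose $h(z_0)=0$. The fiber is given by $y^2=c$ and $w^n=2yg$, so it is reduced if $cg(z_0)\ne0$. Otherwise $w=0$ on the fiber. All monomials of $D_n$ have degree at least two in $(w,h)$. The curve is thus smooth if and only if $2y\,dy-c'dz$ and $g\,dy+yg'dz$ are independent. Their determinant is $2cg'+c'g$, and this gives~ii).
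\par
In the total space over $\cA$ the singular points of the fibers are cut out by the maximal minors of a $2\times3$ matrix. Every component of this locus has dimension at least $\dim\cA-1$. The locus is finite over $\cA$, because $z$ is a root of $cQ$ on it. Its image is hence a hypersurface.
\end{proof}

\begin{lemma}\label{le:stratum}
The smooth completions $X_p$ form a smooth proper family of connected curves over~$U$. The zeros of $\omega_p$ are the poles of $z$, and their orders are those in Table~\ref{tab:EC}. The differential $z\omega_p$ is holomorphic.
\end{lemma}

\begin{proof}
Up to a constant, $\omega_p$ is the Poincar\'e residue of the complete intersection~\eqref{eq:curve}. It generates the dualizing sheaf of $X_p^\circ$ for every $p\in\cA$. To study infinity we substitute
\[
z=\tau^{-2n},\qquad y=\tau^{-nr}y_1,\qquad w=\tau^{-d}w_1 .
\]
At $\tau=0$ the equations become $y_1^2=c_*$ and $D_n(w_1,h_*)=2y_1g_*$. Here $c_*$ and $g_*$ are the coefficients of $z^r$ and $z^s$, and $h_*$ is $h'$ if $b=0$ and zero if $b=1$. The number $c_*g_*^2-h_*^n$ is the leading coefficient of $Q$, so there are $N$ simple solutions. They give branches that depend holomorphically on $(\tau,p)$, and on each of them $\omega_p$ is a unit times $\tau^{3n-b-1}d\tau$.
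\par
The monodromy at infinity multiplies $(y_1,w_1)$ by $((-1)^r,e^{\pi i d/n})$. All its cycles have the same length $e$. We find $e=2$ if $b=0$, and $e=3,8,5$ for $n=3,4,5$ if $b=1$. Hence there are $N/e$ points at infinity. At each of them $\omega_p$ has order $e(3n-b)/2n-1$, which equals $2$, respectively $3,10,6$. This order is at least~$e$.
\par
Since $U$ is connected, we may check connectedness of $X_p$ at $h=0$. There the curve is the irreducible cyclic cover $w^{2n}=4cg^2$, or $w^5=2g$ if $r=0$.
\end{proof}

For $h=0$ the differential is a multiple of $c^{1/2n-1}g^{1/n-1}dz$. This is the Schwarz-Christoffel form for a quadrilateral with $r$ angles $\pi/2n$ and $s$ angles $\pi/n$. Our family thus contains the unfoldings of the quadrilaterals in Table~\ref{tab:EC}.

\subsection{The linear equations}
Let $U_0\subset U$ be the dense open set where $g$ and $h$ have maximal degree and $cghQ$ is squarefree. For $p\in U_0$ we write $w=u+v$ and $h=uv$. This defines a double cover $Y_p\to X_p$ on which
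\[
u^n=yg+\sqrt Q,\qquad v^n=yg-\sqrt Q .
\]
Let $\zeta=e^{2\pi i/N}$. The automorphisms
\[
\sigma(y,u,v)=(y,v,u),\qquad \rho(y,u,v)=(\zeta^ny,\zeta u,\zeta^{-1}v)
\]
generate a dihedral group of order $2N$ with quotient the $z$-line. The inertia groups above the six roots of $cQ$ are generated by reflections, and the one at infinity by a non-trivial rotation. Since $X_p=Y_p/\langle\sigma\rangle$ is connected and reflections occur, $Y_p$ is connected. It is the Galois closure of $z\colon X_p\to\bP^1$. From $\partial_wD_n=n(u^n-v^n)/(u-v)$ we obtain
\begin{equation}\label{eq:pm}
\omega_p=\omega_++\omega_-,\qquad
\omega_+=\frac{u\,dz}{2n\,y\sqrt Q},\qquad
\omega_-=\frac{-v\,dz}{2n\,y\sqrt Q},
\end{equation}
and $\rho^*\omega_\pm=\zeta^{\pm1}\omega_\pm$. We will also use the rational function
\begin{equation}\label{eq:F}
F=\frac{cg^2}{h^n},\qquad\text{which satisfies}\qquad 4F-2=(u/v)^n+(v/u)^n.
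\end{equation}

\begin{lemma}\label{le:linear}
Let $Z_p$ be the set of zeros of $\omega_p$. There is a local system $\bT_p\subset H^1(X_p,Z_p;\bR)$ of rank four on $U$ whose complexification contains $[\omega_p]$. It maps isomorphically onto a Hodge substructure of $H^1(X_p,\bR)$, and $\bT_p^{1,0}=\langle\omega_p,z\omega_p\rangle$.
\end{lemma}

\begin{proof}
Over $U_0$ the correspondence $\rho+\rho^{-1}$ acts on the relative cohomology of $X_p$. Let $\bT_p$ be the eigenspace for $\zeta+\zeta^{-1}$. Its dimension is the multiplicity of the standard two-dimensional representation $V$ in the relative cohomology of $Y_p$. The inertia group at infinity fixes no vector of $V$, so relative and absolute cohomology give the same multiplicity. It is the sum of the codimensions of the inertia invariants minus $2\dim V$, that is $6+2-4=4$. By~\eqref{eq:pm} both $\omega_p$ and $z\omega_p$ are eigenforms. The local system extends to $U$ because $\pi_1(U_0)\to\pi_1(U)$ is onto, and its properties extend by continuity.
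\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quadrilateral loci as quotient stacks}\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{thm:model} and derive a similar description of the totally geodesic surfaces. The torus with coordinates $(\gamma,\delta)$ in $G$ acts by
\begin{equation}\label{eq:torus}
(c,g,h)\mapsto(\gamma^2c,\ \delta^n\gamma^{-1}g,\ \delta^2h).
\end{equation}
These are exactly the rescalings of $c,g,h$ that preserve $cg^2/h^n$. For $r>0$ the kernel of the action is generated by the involution $\iota=\rho^n$ of $X_p$, and for $r=0$ it is trivial. We denote its order by $\varepsilon\in\{1,2\}$.

\subsection{Degree and properness}
The proof rests on two propositions.

\begin{prop}\label{prop:degree}
Let $p,p'\in U_0$. Every isomorphism $X_p\to X_{p'}$ that respects the lines $\bC\omega$ and the subspaces $\bT$ is given by a unique element of $G$.
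\end{prop}

\begin{prop}\label{prop:proper}
Let $p_k\in U_0$ be a sequence such that $(X_{p_k},\bC\omega_{p_k})$ converges in the projectivized stratum. After moving the $p_k$ by elements of $G$, a subsequence converges in~$U$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
The isomorphism respects $\bT^{1,0}$, so it changes $z$ by an affine map. We may assume that it preserves $z$. It then lifts to the Galois closures. The decomposition~\eqref{eq:pm} into eigenforms of the rotation subgroup is unique up to order. Hence $u/v=-\omega_+/\omega_-$ is preserved up to inversion, and $F$ is preserved by~\eqref{eq:F}. The function $F$ determines $p\in U_0$ up to the action~\eqref{eq:torus}. We are reduced to $p=p'$ and to a deck transformation of $z$. The deck group is the normalizer of $\langle\sigma\rangle$ modulo $\langle\sigma\rangle$, which is the kernel of~\eqref{eq:torus}. Uniqueness holds since $z,y,w$ are functions on $X_p$.
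\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
We pass to subsequences freely. Choose $\lambda_k\in\bC^*$ such that $(X_k,\omega_k)=(X_{p_k},\lambda_k\omega_{p_k})$ converges to $(X,\omega)$. After an affine change of $z$ we may assume that $z\omega_k$ has unit norm and is orthogonal to $\omega_k$. These forms converge too. So the functions $z_k\colon X_k\to\bP^1$ converge, away from the zeros of $\omega$, to a non-constant function $z$ on~$X$.
\par
We claim that $z$ has degree $N$. Fix a small general disc $\Delta\subset\bC$. The inverse branches of $z_k$ over $\Delta$ are indexed by $j\in\bZ/N$, and they converge to holomorphic maps $s_j\colon\Delta\to X$. Each inverse branch of $z$ occurs exactly once among the $s_j$. The other $s_j$ are constant, and we call their indices \emph{lost}. By~\eqref{eq:pm} there are forms $\alpha_\pm$ on $\Delta$, not both zero, with
\[
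s_j^*\omega=\zeta^j\alpha_++\zeta^{-j}\alpha_- .
\]
Suppose that an index is lost, say $j=0$. Then $s_j^*\omega=2i\sin(2\pi j/N)\,\alpha_+$, so the lost indices are those with $2j=0$. The monodromy of $z$ permutes the non-zero forms $s_j^*\omega$ transitively. Each loop multiplies all of them by the same constant, necessarily of modulus one. Hence the non-zero numbers $|\sin(2\pi j/N)|$ are all equal. Among $N=5,6,8,10$ this leaves only $N=6$.
\par
In that case $X$ has genus four and $z$ has degree four. Each $z_k$ has seven branch points. If they had distinct limits, the monodromy of $z_k$ would preserve the set of lost indices, whereas it is transitive. So $z$ has at most six branch points. Its monodromy lies in the stabilizer of $\{0,3\}$ in the dihedral group, a Klein four-group acting freely on the other four indices. The total ramification of $z$ is thus at most $12$. The Riemann-Hurwitz formula requires $14$. This proves the claim.
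\par
It follows that $z_k\to z$ everywhere. The poles of $z_k$ are the zeros of $\omega_k$, so they stay distinct and keep their orders. Consequently the finite branch points stay bounded. Using~\eqref{eq:torus} we make $c_k$ and $Q_k$ monic, and then they converge. Over $\Delta$ the functions $\lambda_ku_k$ and $\lambda_kv_k$ converge by~\eqref{eq:pm}. Since no $s_j^*\omega$ is zero, the ratio of the limits is not a constant $n$-th root of unity. Therefore
\[
(\lambda_ku_k)^n-(\lambda_kv_k)^n=2\lambda_k^n\sqrt{Q_k}
\]
has a non-zero limit, and we may assume that $\lambda_k$ converges in $\bC^*$. Then $u_k$ and $v_k$ converge, and so do $h_k=u_kv_k$ and $g_k=(u_k^n+v_k^n)/2y_k$. We obtain a limit $p\in\cA$.
\par
The functions $y_k,w_k$ satisfy monic equations over $\bC[z]$ with convergent coefficients. Their limits define a finite map from $X\setminus z^{-1}(\infty)$ to $X_p^\circ$, which is bijective above $\Delta$. This map is the normalization. The generator $\omega_p$ of the dualizing sheaf pulls back to a multiple of $\omega$, which has no poles. So the conductor is trivial and $p\in U$.
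\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Stabilizers in $G$ inject into $\Aut(X_p)$. We can remove the translations by requiring the roots of $Q$ to sum to zero. This exhibits $[U/G]$ as the quotient of a smooth affine variety by a torus with finite stabilizers. It is thus a smooth Deligne-Mumford stack of dimension three with affine coarse space, and its map to the projectivized stratum is representable.
\par
Along a connected fiber of the map from $U_0$ to the projectivized stratum, the subspace $\bT$ is locally constant. By Proposition~\ref{prop:degree} the cone over the image therefore has dimension four. By Lemma~\ref{le:linear} it is generically an open subset of $\bT\otimes\bC$ in period coordinates. Its closure is hence an irreducible $\GL_2^+(\bR)$-invariant subvariety of dimension four. It contains the unfoldings, so it is the quadrilateral locus.
\par
We obtain a representable map $[U/G]\to\cH$ that sends $p$ to the branch of the locus with tangent space $\bT_p\otimes\bC$. As $U_0$ is dense, Proposition~\ref{prop:proper} shows that the map is proper. It is finite because the source has affine coarse space, and it has degree one by Proposition~\ref{prop:degree}. Since $\cH$ is normal, it is an isomorphism.
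\end{proof}

\subsection{The totally geodesic surfaces}\label{sec:surfaces}
From now on we regard $c,g,h$ as binary forms of degrees $r,s,1$. If $l$ is the linear form vanishing at infinity, then $Q=cg^2-h^nl^b$.
\par
Let $b=0$, so that $Q$ does not involve $l$. We call a triple of binary forms \emph{admissible} if i) or ii) of Lemma~\ref{le:smooth} holds at every point of $\bP^1$. Let $\cS$ be the stack of admissible triples up to $\PGL_2(\bC)$ and up to the rescalings that preserve $cg^2/h^n$. Let $\cH^{\mathrm{rig}}$ be the rigidification of $\cH$ by $\iota$. By Theorem~\ref{thm:model}, forgetting the point $l=0$ defines a submersion
\begin{equation}\label{eq:fibration}
\cH^{\mathrm{rig}}\to\cS\qquad\text{with fibers}\qquad \bP^1\setminus\{cQ=0\}.
\end{equation}

\begin{prop}\label{prop:surface}
The stack $\cS$ is isomorphic to $\cN$, and its coarse space is affine.
\end{prop}

\begin{proof}
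Let $Q\cN$ be the space of quadratic differentials that generate Teichm\"uller geodesics in $\cN$. By \cite{MMW} and \cite{EMMW}, the differentials $(X/\iota,\omega^2)$ coming from the quadrilateral locus form the dense open stratum of $Q\cN$. Each fiber of $Q\cN$ is homeomorphic to a tangent space of $\cN$, that is, to $\bC^2$.
\par
For $p\in U_0$ the function field of $X_p/\iota$ is generated by $z$ and $x=u/v+v/u$, subject to $D_n(x,1)=4F-2$. It does not depend on $l$. Up to a constant,
\[
\omega_p^2=(x-2)\,\frac{h\,l}{c\,Q}\,dz^2 ,
\]
which is linear in $l$. So a general fiber of $Q\cN$ contains a two-dimensional vector space. Passing to limits, every fiber does. By invariance of domain each fiber equals this vector space.
\par
Every fiber meets the open stratum. Otherwise a dense open subset of some fiber would lie in an invariant subvariety of dimension at most three of another stratum. By \cite{EMM} the tangent spaces of this subvariety are defined over $\bR$ in period coordinates. One of them would contain a two-dimensional space of holomorphic forms $\dot q/\sqrt q$, and hence also its complex conjugate. This is impossible in dimension three.
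\par
Thus $\cH^{\mathrm{rig}}\to\cN$ is a surjective submersion with connected fibers. Its general fibers are those of~\eqref{eq:fibration}, so the two submersions define the same foliation. A general $F$ has no automorphisms, as these would fix its pole and its two free critical points. Hence $\cS$ and $\cH^{\mathrm{rig}}$ have trivial generic isotropy. So has $\cN$, since an automorphism acting trivially on $\cN$ acts trivially on $Q\cN$. Both $\cS$ and $\cN$ are therefore the leaf space orbifold of the foliation.
\par
For affineness it suffices to show that the non-admissible triples form a hypersurface, since the group is reductive and acts with finite stabilizers. Where $cQ\not\equiv0$ this is Lemma~\ref{le:smooth}. The remaining triples lie in the closure of that hypersurface:
\begin{itemize}
\item If $c\equiv0$ and $r\ge2$, approximate by small $c$ with a double root.
\item If $c\equiv0$ and $r=1$, we may take $g,h$ general. Choose $c$ such that $Q$ has a double root at $z_1$. Then $c\to0$ as $z_1$ tends to the root of $h$.
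\item If $g=h=0$, take a non-admissible $(c,g_1,h_1)$ and let $t\to0$ in $(c,t^ng_1,t^2h_1)$.
\item Otherwise $c$ and $g$ are multiples of powers of $h$. Multiply $c$ by constants close to one.\qedhere
\end{itemize}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Evaluation of the Euler characteristics}\label{sec:euler}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now decompose $\cH$ and $\cN$ according to the ramification of $F$. The pieces are Hurwitz spaces, whose Euler characteristics can be evaluated in the symmetric group. For strata, a reduction to Hurwitz spaces by a different route is the basis of \cite{CGMSS}.

\subsection{Hurwitz spaces}
Let $\Hur(\alpha;\beta)$ be the stack of rational functions on a curve of genus zero that have unlabeled zeros of orders $\alpha$, labeled poles of orders $\beta$, and no ramification above~$1$. We write $\ell$ for the number of parts of $\alpha$.

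\begin{lemma}\label{le:hurwitz}
For a partition $\alpha$ of $m$, respectively of $m+1$, we have
\[
\chi\bigl(\Hur(\alpha;m)\bigr)=\frac{(\ell-1)!}{m\,|\Aut\alpha|}\binom{-m}{\ell-1},
\qquad
\chi\bigl(\Hur(\alpha;m,1)\bigr)=\frac{\ell!}{m\,|\Aut\alpha|}\binom{-m}{\ell}.
\]
\end{lemma}

\begin{proof}
The functions with exactly $k$ critical values in $\bP^1\setminus\{0,1,\infty\}$ form a finite orbifold cover of the space of $k$ unordered points in that curve. This space has Euler characteristic $\binom{-1}{k}=(-1)^k$. So we must count transitive factorizations $\sigma_0\pi_1\cdots\pi_k\sigma_\infty=1$ of genus zero, with all $\pi_i\neq1$, with weight $(-1)^k$. Let $|\pi|$ be the length of $\pi$ in transpositions and let $J_i$ be the Jucys-Murphy elements. Then $\sum_\pi t^{|\pi|}\pi=\prod_i(1+tJ_i)$, and hence
\[
\sum_{k\geq0}(-1)^k\Bigl(\sum_{\pi\neq1}t^{|\pi|}\pi\Bigr)^k=\prod_i(1+tJ_i)^{-1}.
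\]
Our Euler characteristics are thus the connected weighted double Hurwitz numbers of genus zero for the weight function $(1+t)^{-1}$.
\par
Set $\chi_\beta=\sum_\alpha\chi(\Hur(\alpha;\beta))\prod_i t_{\alpha_i}$ and $S(\xi)=\sum_{k\ge1}t_k\xi^k$. Define the series $\xi(x)$ by $\xi=x\,(1+S(\xi))^{-1}$. The one-point and two-point formulas in genus zero of \cite{BDKS} state that
\[
\sum_m m\chi_mx^m=S(\xi(x)),\qquad
\sum_{m,m'}\chi_{m,m'}x_1^mx_2^{m'}=\log\frac{\xi(x_1)^{-1}-\xi(x_2)^{-1}}{x_1^{-1}-x_2^{-1}} .
\]
Up to a constant, the coefficient of $x_2$ in the second series is $x_1^{-1}-\xi(x_1)^{-1}$. Lagrange inversion gives
\[
\chi_m=\frac1{m^2}\,[\xi^{m-1}]\,S'\,(1+S)^{-m},\qquad
\chi_{m,1}=\frac1m\,[\xi^{m+1}]\,(1+S)^{-m}.
\]
It remains to extract the coefficient of $\prod_i t_{\alpha_i}$.
\end{proof}

Let $P(i,j)$ be the set of partitions of $i+2j$ with exactly $i$ odd parts. These are the possible zero orders of $cg^2$ when $c$ is squarefree of degree $i$ and $g$ has degree $j$. We define
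\[
A_{i,j}=\sum_{\alpha\in P(i,j)}\chi\bigl(\Hur(\alpha;i+2j)\bigr),\qquad
B_{i,j}=\sum_{\alpha\in P(i,j)}\chi\bigl(\Hur(\alpha;i+2j-1,1)\bigr),
\]
and we set both to zero if an index is negative. Table~\ref{tab:AB} lists the values that we need, term by term.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{|c|c|c|c|}
\hline
(i,j) & P(i,j) & A_{i,j} & B_{i,j}\\
\hline
(3,0) & 111 & \frac23 & \\
(2,1) & 211,\ 31 & \frac52-1=\frac32 & -10+4=-6\\
(1,2) & 221,\ 41,\ 32,\ 5 & 3-1-1+\frac15=\frac65 & -15+5+5-1=-6\\
(0,3) & 222,\ 42,\ 6 & \frac76-1+\frac16=\frac13 & -7+6-1=-2\\
\hline
(2,0) & 11 & -\frac12 & 1\\
(1,1) & 21,\ 3 & -1+\frac13=-\frac23 & 3-1=2\\
(0,2) & 22,\ 4 & -\frac12+\frac14=-\frac14 & 2-1=1\\
\hline
\end{array}
\]
\caption{Sums of Euler characteristics of Hurwitz spaces.}
\label{tab:AB}
\end{table}

\subsection{The stratification}

\begin{prop}\label{prop:EC}
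Let $E=(n\,r!\,s!)^{-1}$. If $b=0$, then
\begin{align*}
\chi(\cN)&=A_{r,s}+A_{r-1,s}+A_{r,s-1}+E,\\
\varepsilon\,\chi(\cH)&=-4A_{r,s}-3\,(A_{r-1,s}+A_{r,s-1})-E .
\end{align*}
If $b=1$, then
\[
\varepsilon\,\chi(\cH)=B_{r,s}+A_{r,s}+B_{r-1,s}+B_{r,s-1}-E .
\]
\end{prop}

\begin{proof}
Rigidifying by the kernel of~\eqref{eq:torus} multiplies $\chi(\cH)$ by $\varepsilon$. After this step, a triple with $h\neq0$ up to rescaling is the same as the function $F$ together with the divisors of $c,g,h$. Let $z_0\in\bP^1$ be the root of $h$. By Lemma~\ref{le:smooth} the conditions on the triple are that $c$ is squarefree, that $F$ is unramified above $1$, and that one of the following holds.
\begin{itemize}
\item[a)] The point $z_0$ is not a root of $cg$. The zero orders of $F$ lie in $P(r,s)$.
\item[b)] It is a simple root of $c$ and no root of $g$. One factor $h$ cancels in $F$, and the zero orders lie in $P(r-1,s)$.
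\item[c)] It is a simple root of $g$ and no root of $c$. Two factors cancel, and the zero orders lie in $P(r,s-1)$.
\end{itemize}
Conversely, in each case every point of the corresponding Hurwitz space determines the three divisors. On the remaining stratum $h=0$, the form $cg$ has three distinct roots, and the rescalings contribute a cyclic isotropy group of order~$n$.
\par
Let $b=0$. Then $z_0$ is the only pole of $F$. The cases a), b), c) contribute $A_{r,s}$, $A_{r-1,s}$, $A_{r,s-1}$ to $\chi(\cS)$. The stratum $h=0$ is a single point with $n\,r!\,s!$ automorphisms. Proposition~\ref{prop:surface} gives the first formula. On these four strata the form $cQ$ has $6,5,5,3$ distinct roots. The fibers of~\eqref{eq:fibration} thus have Euler characteristics $-4,-3,-3,-1$, which gives the second formula.
\par
Let $b=1$. Then $cg$ does not vanish at infinity, and infinity is a pole of $F$. If $z_0\ne\infty$, this pole is simple and the three cases contribute $B_{r,s}$, $B_{r-1,s}$, $B_{r,s-1}$. If $z_0=\infty$, we are in case a) with a single pole, which contributes $A_{r,s}$. The stratum $h=0$ is a gerbe of order $n$ over $[\cM_{0,4}/(S_r\times S_s)]$ and contributes $-E$.
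\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EC}]
We insert Table~\ref{tab:AB} into Proposition~\ref{prop:EC}. For $b=0$ and $n=3,4,5$ we find that $\chi(\cN)$ equals
\[
\tfrac23-\tfrac12+\tfrac1{18}=\tfrac29,\qquad
\tfrac32-\tfrac23-\tfrac12+\tfrac18=\tfrac{11}{24},\qquad
\tfrac65-\tfrac14-\tfrac23+\tfrac1{10}=\tfrac{23}{60},
\]
and that $2\chi(\cH)$ equals
\[
-\tfrac83+\tfrac32-\tfrac1{18}=-\tfrac{11}9,\qquad
-6+\tfrac72-\tfrac18=-\tfrac{21}8,\qquad
-\tfrac{24}5+\tfrac{11}4-\tfrac1{10}=-\tfrac{43}{20}.
\]
For $b=1$ we have $\varepsilon=2,2,1$, and $\varepsilon\chi(\cH)$ equals
\[
-6+\tfrac32+3-\tfrac16=-\tfrac53,\qquad
-6+\tfrac65+3-\tfrac18=-\tfrac{77}{40},\qquad
-2+\tfrac13+1-\tfrac1{30}=-\tfrac7{10}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: the locus $(1,1,1,7)$}\label{sec:H4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the type $(5,1)$ we identify $\cH$ with a discriminant complement. This proves Theorem~\ref{thm:H4} and gives an independent check on Section~\ref{sec:euler}. That the discriminant of $H_4$ appears in the deformation space of the singularity $E_8$ goes back to Shcherbak \cite{Shcherbak}.
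\par
We normalize $g=z^3+g_1z+g_0$ and write $h=h_1z+h_0$. The curve is the zero set of
\[
f_p=w^5-5hw^3+5h^2w-2g,\qquad p=(h_1,h_0,g_1,g_0)\in\bC^4 .
\]
By Theorem~\ref{thm:model} we have $\cH=[U'/\bC^*]$, where $U'\subset\bC^4$ is the locus of smooth curves. Here $(z,w)$ has weights $(5,3)$ and $p$ has weights $(1,6,10,15)$.

\begin{prop}\label{prop:H4}
There is a weighted homogeneous isomorphism $\bC^4\cong\bC^4/W(H_4)$ that identifies $U'$ with the space of regular orbits.
\end{prop}

\begin{proof}
An affine substitution in $(z,w)$ with unipotent linear part removes the monomials $z^2w$, $z^2$ and $w^4$ from $f_p$. It brings the surface $\Sigma_p=\{t^2=f_p\}$ into the normal form of the semiuniversal deformation of $E_8$. The periods of $dz\wedge dw/t$ identify the base of that deformation with $H^2(\Sigma,\bC)/W(E_8)$, where $\Sigma$ is a smooth fiber, and the smooth fibers correspond to the regular orbits (\cite{Looijenga}). We obtain a homogeneous map
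\[
\kappa\colon\bC^4\to\bC^8/W(E_8).
\]
The two-form has weight $1/2$. If the periods are given degree one, the coordinates of $p$ thus have degrees $2,12,20,30$.
\par
The map $\kappa$ is finite. Indeed, if $\kappa(p)=0$, the curve has a triple point whose tangent cone is a triple line. Since singular points with $h\neq0$ are double points, $h$ and $w$ vanish at that point and $g$ has a triple root. So $g=z^3$ and $h_0=0$. The tangent cone is $z^2(5h_1^2w-2z)$, whence $p=0$.
\par
The map is also birational onto its image. Suppose $\kappa(p)=\kappa(p')$ with $p$ general. The two flat surfaces are isomorphic, and they lie on a single branch of the locus. By Proposition~\ref{prop:degree} the isomorphism is a diagonal rescaling. Its linear part is unipotent, so $p=p'$.
\par
For general $p$ the surface $\Sigma_p$ is the quotient by $\sigma$ of
\[
\{\,t^2=u^5+v^5-2g,\quad uv=h\,\}.
\]
On this cover $dz\wedge dw/t=dz\wedge du/t+dz\wedge dv/t$ is a sum of $\rho$-eigenforms. The period vector therefore lies in the complexification of the locally constant real eigenspace $\Pi$ of $\rho+\rho^{-1}$ for the eigenvalue $2\cos(2\pi/5)$. The Galois conjugate eigenvalue has the same multiplicity, so $\dim\Pi\le4$. It follows that $\dim\Pi=4$ and that $\kappa(\bC^4)$ is the image of $\Pi_\bC$. Comparing normalizations gives $\bC^4\cong\Pi_\bC/W_\Pi$, where $W_\Pi$ is the group induced on $\Pi$ by its stabilizer. By the Chevalley-Shephard-Todd theorem, $W_\Pi$ is a real reflection group with degrees $2,12,20,30$. Hence it is $W(H_4)$.
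\par
The mirrors of $W_\Pi$ map into $\bC^4\setminus U'$, so it remains to see that this hypersurface is irreducible. Condition ii) of Lemma~\ref{le:smooth} fails only in codimension two. Condition i) fails if and only if
\[
h(z_0)=\mu^2,\qquad g(z_0)=\mu^5,\qquad 2g'(z_0)=5\mu^3h_1
\]
for some $z_0$ and some $\mu\neq0$. This locus is parameterized by $(z_0,\mu,h_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H4}]
By Deligne's theorem \cite{Deligne} the space of regular orbits is a classifying space for the Artin group. A full turn in $\bC^*$ corresponds to a half turn in $\Pi_\bC$. Since $-1\in W(H_4)$, it represents the Garside element, which generates the infinite cyclic center (\cite{BS}, \cite{Deligne}). The homotopy sequence of $U'\to[U'/\bC^*]$ gives both claims.
\end{proof}

The exponents of $H_4$ are $1,11,19,29$, and $W(H_4)/\{\pm1\}$ has order $7200$. So Proposition~\ref{prop:H4} yields
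\[
\chi(\cH)=\frac{(1-11)(1-19)(1-29)}{7200}=-\frac7{10},
\]
in agreement with the last row of Table~\ref{tab:EC}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ball quotients}\label{sec:ball}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To prove Theorem~\ref{thm:ball} we map $\mathfrak Y$ to a Deligne-Mostow quotient of dimension $3+b$. We show that its image is dense in a totally geodesic hypersurface, and that $\mathfrak Y$ is an open subset of the normalization of this hypersurface.

\subsection{The ambient ball quotient}
Let $a=\frac12-\frac1n$. We give weight $a$ to the $d$ roots of $Q$ and weight $\frac12$ to the $r$ roots of $c$. If $b=1$, we also give weight $\frac1n$ to infinity. These $6+b$ weights sum to two, and they are the pole orders of the multivalued form
\[
\theta=Q^{-a}c^{-1/2}dz .
\]
For $n=3,4,5$ the tuples of weights are
\[
\begin{array}{lccc}
b=0: & (1^3,3^3)/6, & (1^4,2^2)/4, & (3^5,5)/10,\\
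b=1: & (1^4,3^2,2)/6, & (1^5,2,1)/4, & (3^6,2)/10 .
\end{array}
\]
For two roots of $Q$, one minus the sum of the weights is $2/n$. For any other pair it is zero or the reciprocal of an integer. This is Mostow's half-integrality condition.
\par
A configuration is \emph{stable} if the total weight at each point is less than one. By \cite{DM}, \cite{Mostow} and \cite[Theorem~0.2]{Thurston}, the twisted cohomology class of $\theta$ identifies the space of stable configurations modulo $\PGL_2(\bC)\times S_d\times S_r$ with a quotient $\bB/\Gamma$ of the $(3+b)$-ball by a lattice. The configurations with coinciding points correspond to a locally finite union of hyperplanes, the \emph{mirrors}.
\par
The group $\Gamma$ preserves a hermitian lattice over the integers of $K=\bQ(e^{2\pi i/n})$. For $n=3,4$ it is therefore arithmetic. For $n=5$ the Galois conjugate weights are $(1^5,5)/10$ and $(1^6,4)/10$. They sum to one, so the conjugate hermitian form is definite, and $\Gamma$ is arithmetic and cocompact (\cite[Section~12]{DM}).

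\begin{lemma}\label{le:finite}
Taking the weighted configuration defines a quasi-finite morphism $\Phi\colon\mathfrak Y\to\bB/\Gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:smooth}, the only coincidences are between two roots of $Q$, or between one root of $Q$ and one of $c$. Both have total weight less than one.
\par
Now fix $c$ and $Q$, which we may do using~\eqref{eq:torus}. There are at most two solutions $(g,h)$ of $cg^2-h^nl^b=Q$ with $h=0$. A tangent vector to the set of solutions at a point with $h\neq0$ satisfies
\[
2cg\,\dot g=n\,h^{n-1}l^b\,\dot h .
\]
The greatest common divisor of $cg$ and $h^{n-1}l^b$ has degree at most one. So $\dot g$ is divisible by a form of degree $n-2+b=s+1$. Hence $\dot g=0$ and $\dot h=0$.
\end{proof}

\subsection{The geodesic hypersurface}
Let $\mathfrak Z$ be the closure of $\Phi(\mathfrak Y)$, an irreducible hypersurface. Let $\mathfrak Y_0\subset\mathfrak Y$ be the image of $U_0$. On the target of $F$ we consider the form
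\[
\eta_0=(x-1)^{a-1}x^{-1/2}dx .
\]
The metric $|\eta_0|$ is that of a doubled triangle, with cone angles $2\pi a$, $\pi$, $2\pi/n$ at $1,0,\infty$. For a point of $\mathfrak Y_0$, the pullback of $\eta_0$ is regular at the roots of $g$ and $h$. Explicitly,
\begin{equation}\label{eq:eta}
\eta=F^*\eta_0=W\,Q^{a-1}c^{-1/2}dz
\end{equation}
for a polynomial $W$ of degree at most $2+b$.

\begin{lemma}\label{le:geodesic}
The normalization of $\mathfrak Z$ is $\bB'/\Gamma'$, where $\bB'\subset\bB$ is a hyperplane defined over $K$ and $\Gamma'$ is the arithmetic lattice induced by its stabilizer.
\end{lemma}

\begin{proof}
The forms $\theta$ and $\overline\eta$ are square integrable and have the same monodromy. They are of types $(1,0)$ and $(0,1)$, so their classes are non-zero and orthogonal. The class of $\overline\eta$ is the pullback of a fixed class under a continuous family of maps, and hence is locally constant on $\mathfrak Y_0$. The twisted cohomology of $\bP^1\setminus\{0,1,\infty\}$ is one-dimensional, so the line spanned by this class is defined over~$K$.
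\par
The preimage of $\mathfrak Z$ in $\bB$ thus contains an open subset of the hyperplane $\bB'=[\overline\eta]^\perp$. Since $\mathfrak Z$ is irreducible, the components of its preimage are the $\Gamma$-translates of $\bB'$. The stabilizer of a $K$-rational hyperplane in the arithmetic group $\Gamma$ induces an arithmetic lattice on it.
\end{proof}

\begin{lemma}\label{le:birational}
The map $\Phi\colon\mathfrak Y\to\mathfrak Z$ is birational.
\end{lemma}

\begin{proof}
Let $F_t$ and $\widetilde F_t$ be given by two local sections of $\Phi$ over a small general open subset of $\mathfrak Z$. The conjugates of their classes~\eqref{eq:eta} are locally constant and orthogonal to the same hyperplane. So $\widetilde\eta_t=\lambda\eta_t$ for a constant $\lambda$. Near a root of $Q_t$ we can write $\widetilde F_t=R\circ F_t$, where $R$ is a germ fixing $1$ with $R^*\eta_0=\lambda\eta_0$. In the coordinate $\int_1^x\eta_0$ this germ is multiplication by $\lambda$. In particular it does not depend on~$t$.
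\par
Every $F_t$ thus factors through the Riemann surface $\pi\colon C_R\to\bP^1$ of the algebraic function $R$. The critical values of $F_t$ other than $0$ and $\infty$ move with $t$, since they are local coordinates on the Hurwitz space. So $\pi$ is a cyclic cover branched at most above $0$ and $\infty$, and its degree divides the orders of all zeros and poles of $F_t$. There is a simple zero if $r>0$ and a simple pole if $b=1$. Hence $\pi$ has degree one and $R$ is rational. Since $F_t$ and $\widetilde F_t$ have the same degree, $R$ is a M\"obius transformation. It fixes $1$ and preserves the cone angles of $|\eta_0|$, which differ at $0$ and $\infty$. Therefore $R$ is the identity.
\end{proof}

\begin{lemma}\label{le:limit}
If the images under $\Phi$ of a sequence in $\mathfrak Y_0$ converge to a configuration of $6+b$ distinct points, then a subsequence converges in $\mathfrak Y$.
\end{lemma}

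\begin{proof}
Choose coordinates in which the monic polynomials $c_k$ and $Q_k$ converge. On the finite-dimensional space of polynomials $W$, the $L^2$-norms of the forms~\eqref{eq:eta} converge to a norm. Since $\|\eta_k\|^2=d\,\|\eta_0\|^2$, we may assume that the $W_k$ converge. The area measures $F_k^*|\eta_0|^2$ then converge to a measure without atoms.
\par
We may also assume that the $F_k$ converge, away from a finite set, to a rational map $F$. If its degree were less than $d$, the limit measure would have atoms of total mass $(d-\deg F)\|\eta_0\|^2$. So $F$ has degree $d$. This means that, after rescaling, the triples converge to a triple with $cg$ and $hl^b$ coprime. For this triple $cQl^b$ is squarefree by hypothesis, and Lemma~\ref{le:smooth} shows that it lies in $\mathfrak Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
The variety $\mathfrak Y$ is normal, so $\Phi$ lifts to the normalization $\bB'/\Gamma'$ of Lemma~\ref{le:geodesic}. By Lemma~\ref{le:finite}, Lemma~\ref{le:birational} and Zariski's main theorem, the lift is an open immersion. Its complement has pure codimension one, because $\mathfrak Y$ is affine by Theorem~\ref{thm:model} and Proposition~\ref{prop:surface}. By Lemma~\ref{le:limit} the preimage $\mathfrak H\subset\bB'$ of the complement is contained in the union of the mirrors. No mirror contains $\bB'$, since the configurations coming from $\mathfrak Y_0$ consist of distinct points. Hence $\mathfrak H$ is a locally finite union of hyperplanes of $\bB'\cong\bB^{2+b}$. For $n=5$ the hypersurface $\mathfrak Z$ is compact, and so $\Gamma'$ is cocompact.
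\end{proof}

\end{document}
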